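\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spann}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Null geodesics and completeness of geodesic orbit manifolds]
{Geodesic orbit pseudo-Riemannian manifolds: null geodesics and geodesic completeness}
\author{Claude}
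\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pseudo-Riemannian manifold of indefinite signature is geodesically complete as soon as all its geodesics of one causal type (spacelike, timelike or null) are, with their affine parameter, orbits of one-parameter isometry groups. In that case all null geodesics and almost all geodesics are such orbits. Hence the geodesic orbit property is decided by the non-null geodesics alone, and Du\v sek's conjecture on null geodesics of geodesic orbit spaces is true in every signature, with no assumption of reductivity. For almost geodesic orbit spaces we prove that the conjecture holds in Lorentzian signature and in no other indefinite one, that the reductive spaces are complete, and that the three causal notions of completeness always coincide.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

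A Riemannian manifold is {\it geodesic orbit} (GO) when each of its geodesics is traced out by a one-parameter group of isometries. This class was singled out by O.~Kowalski and L.~Vanhecke \cite{KV}, and its theory is presented in \cite{BN}. For indefinite metrics the notion came up in the study of Penrose limits \cite{FMP,Ph,Me}. It has since been investigated for weakly symmetric spaces \cite{CW}, for non-reductive spaces \cite{CFZ}, and for nilmanifolds \cite{Bar,NW,CNWZ,CZZ,FMN,FMN2}.

Indefinite metrics cause two difficulties. An orbit may become a null geodesic only after a change of parameter. Moreover, the isotropy group may be noncompact, and a limit of geodesics that are orbits need not be an orbit. In this paper we settle the first difficulty for all GO spaces, and we determine how the behaviour of geodesics of one causal type controls the others.

Throughout, $(M,g)$ is a connected pseudo-Riemannian manifold and $G$ is a Lie group acting on $M$ by isometries. We write $\la\cdot\,,\cdot\ra$ for $g$, $X^*$ for the Killing field generated by $X\in\g$, and $\gamma_v$ for the maximal geodesic with initial vector $v$. A vector $v\ne0$ is spacelike, timelike or null if $\la v,v\ra$ is positive, negative or zero.

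\begin{definition}\label{def.hom}
A vector $v\in T_xM$ is {\it homogeneous} if there are $X\in\g$ and $k\in\R$ such that
\begin{equation}\label{eq.hom}
X^*(x)=v,\qquad \nabla_vX^*=k\,v .
\end{equation}
It is {\it absolutely homogeneous} if \eqref{eq.hom} has a solution with $k=0$. The manifold $M$ is a {\it GO space} (with respect to $G$) if all its tangent vectors are homogeneous. It is an {\it almost GO space} if $G$ is transitive and the homogeneous vectors contain a non-empty open subset of a tangent space.
\end{definition}

Condition \eqref{eq.hom} says that the orbit $\exp(tX)\cdot x$ has initial velocity $v$ and is a geodesic after reparametrization. The word ``absolutely'' is taken from \cite{Ph}. In an almost GO space the homogeneous vectors contain a dense open set (Lemma~\ref{le.F}). So our definition agrees with that of \cite{Du,Bar}, except that we neither require reductivity nor exclude GO spaces. For reductive spaces, \eqref{eq.hom} takes the following familiar form, with the sign of $k$ reversed.

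\begin{prop}[Geodesic Lemma \cite{DK}]\label{pr.GL}
Let $M=G/H$ have a reductive decomposition $\g=\h\oplus\m$. A vector $T\in\m$ is homogeneous if and only if there are $P\in\h$ and $k\in\R$ with
$$
\la[T+P,T']_{\m},T\ra=k\,\la T,T'\ra\quad\text{for all } T'\in\m .
$$
\end{prop}

Since $\nabla X^*$ is skew-symmetric, $k\neq0$ can occur only for null vectors. If $k=0$, then $\gamma_v(t)=\exp(tX)\cdot x$ for all $t\in\R$. If $k\ne0$, the orbit is $\gamma_v\big((e^{kt}-1)/k\big)$. It covers only a half-line of the affine parameter, and the geodesic may be incomplete.

In 2009, Z.~Du\v sek conjectured that $k=0$ for the homogeneous null geodesics of GO spaces and of almost GO spaces \cite[Conjecture 4.4]{Du}; see also \cite[Conjecture 1]{Bar}. Boosts give additional solutions with $k\neq0$ even in Minkowski space, so the conjecture has to be read as follows: {\it in such spaces every homogeneous vector is absolutely homogeneous}.

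V.~del Barco \cite{Bar} disproved it for almost GO spaces. For GO spaces it has, to our knowledge, remained open. K.~Furutani, I.~Markina and Yu.G.~Nikonorov \cite{FMN} verified it for the pseudo $H$-type group $N_{3,4}$, which is GO and not naturally reductive. Geodesic completeness of GO spaces is stated without proof in \cite{FMN,FMN2}; by Lemma~\ref{le.tangent} below, this statement is equivalent to the conjecture for GO spaces. Completeness is known for weakly symmetric spaces \cite{CW}.

Our principal result needs much less than the GO property.

\begin{theorem}\label{th.main}
Let $g$ be indefinite. Suppose that all spacelike vectors of $M$, or all timelike vectors, or all null vectors are absolutely homogeneous. Then

{\rm 1)} all null vectors are absolutely homogeneous;

{\rm 2)} $M$ is an almost GO space;

{\rm 3)} $M$ is geodesically complete.
\end{theorem}

None of the three hypotheses implies that $M$ is GO (Section~\ref{ss.notGO}). Thus assertion 3) also covers geodesics that are not orbits. From assertion 1) we obtain Du\v sek's conjecture for GO spaces in a stronger form.

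\begin{theorem}\label{th.dusek}
The following conditions are equivalent:

{\rm 1)} $M$ is a GO space;

{\rm 2)} all non-null vectors of $M$ are homogeneous;

{\rm 3)} for every $v\in T_xM$ there is $X\in\g$ with $\gamma_v(t)=\exp(tX)\cdot x$ for all $t\in\R$.

\noindent In particular, every pseudo-Riemannian GO space is geodesically complete.
\end{theorem}

So both the null vectors and the constant $k$ may be omitted when the GO property is tested by Proposition~\ref{pr.GL}. For almost GO spaces we have the following picture.

\begin{theorem}\label{th.almost}
Let $M=G/H$ be an almost GO space with an indefinite metric.

{\rm 1)} If $M$ has signature $(n-1,1)$, then all timelike and all null vectors are absolutely homogeneous, and $M$ is geodesically complete.

{\rm 2)} If $G/H$ is reductive, then $M$ is geodesically complete. If, in addition, all null vectors are homogeneous, then they are absolutely homogeneous.

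{\rm 3)} For every connected manifold locally isometric to $M$, spacelike, timelike and null geodesic completeness are equivalent.

\noindent On the other hand, for all $p,q\ge2$ there is an incomplete almost GO space of signature $(p,q)$ in which all null vectors are homogeneous, but not all of them are absolutely homogeneous.
\end{theorem}

Assertion 3) extends the theorem of J.~Lafuente L\'opez \cite{La} on locally symmetric Lorentzian manifolds. Its proof rests on a linear differential equation with constant coefficients that the curvature satisfies along {\it every} geodesic of an almost GO space (Theorem~\ref{th.jacobi}). In the Riemannian case such relations for the Jacobi operator are due to T.~Jentsch and G.~Weingart \cite{JW} for naturally reductive spaces, and to T.~Jentsch \cite{Je} for a class that contains all GO spaces.

The text is arranged in the following way. Section~\ref{se.aux} contains the basic observation that vectors which fail to be absolutely homogeneous come in $2$-planes. In Section~\ref{se.causal} we use it to compare the three causal types, and we prove Theorem~\ref{th.dusek}. Section~\ref{se.curv} deals with the curvature of almost GO spaces and with the reductive case. Completeness in general is established in Section~\ref{se.compl}. Section~\ref{se.ex} gives examples which show that the results are sharp.

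\section{Auxiliary results}\label{se.aux}

From now on, an absolutely homogeneous vector is called {\it good} and any other vector is called {\it bad}.

\subsection{Killing fields tangent to a geodesic}
Let $\gamma\colon I\to M$ be a non-constant maximal geodesic. Denote by $\mathcal T(\gamma)$ the linear space of affine functions $f$ on $\R$ such that
\begin{equation}\label{eq.tangent}
X^*(\gamma(t))=f(t)\,\gamma'(t),\qquad t\in I,
\end{equation}
for some $X\in\g$. Both sides of \eqref{eq.tangent} are Jacobi fields. Hence \eqref{eq.tangent} holds as soon as, for one $t_0\in I$,
$$
X^*(\gamma(t_0))=f(t_0)\gamma'(t_0),\qquad \nabla_{\gamma'(t_0)}X^*=f'(t_0)\gamma'(t_0).
$$

\begin{lemma}\label{le.tangent}
{\rm 1)} The vector $\gamma'(t_0)$ is good if and only if $1\in\mathcal T(\gamma)$. In this case all $\gamma'(t)$ are good, $I=\R$, and $\gamma(t)=\exp(tX)\cdot\gamma(0)$ for some $X\in\g$.

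{\rm 2)} If $I=\R$ and all vectors $\gamma'(t)$ are homogeneous, then they are good.
\end{lemma}

\begin{proof}
The first assertion follows from the above and the completeness of $X^*$. For the second, note that $\gamma'(t_0)$ is homogeneous exactly when $f(t_0)\neq0$ for some $f\in\mathcal T(\gamma)$. If $1\notin\mathcal T(\gamma)$, then $\mathcal T(\gamma)$ is zero or is spanned by one non-constant affine function. In both cases its elements have a common zero in $\R$.
\end{proof}

If all vectors of one causal type are homogeneous and $g$ is indefinite, then the fields $X^*$ span every tangent space. All orbits are then open, so $G$ is transitive.

\subsection{A quadratic map}
Let $G$ be transitive. Fix $o\in M$ with isotropy group $H$, and put $V=T_oM$, $n=\dim V$. For $A\in\h$ and $x\in V$ we write $Ax=\nabla_xA^*$; this is the isotropy representation of $\h$. We set
$$
\h\cdot x=\{Ax\mid A\in\h\},\qquad N_x=(\h\cdot x)^\perp .
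$$
Choose a linear map $\sigma\colon V\to\g$ with $\sigma(x)^*(o)=x$, and define
$$
\Lambda(x)=(\nabla\sigma(x)^*)_o\in\mathfrak{so}(V),\qquad F(x)=\Lambda(x)x .
$$
The map $F\colon V\to V$ is quadratic, and $\la F(x),x\ra=0$. Let $r$ be the maximum of $\dim\h\cdot x$. A vector with $\dim \h\cdot x=r$ is called {\it regular}. The regular vectors form the complement of a proper algebraic subset of $V$.

\begin{lemma}\label{le.F}
{\rm 1)} A vector $x\in V$ is good if and only if $F(x)\in\h\cdot x$, that is, $\la F(x),y\ra=0$ for all $y\in N_x$.

{\rm 2)} $AF(x)-dF_x(Ax)\in\h\cdot x$ for all $A\in\h$ and $x\in V$.

{\rm 3)} If $M$ is almost GO, then all regular vectors are good. Otherwise the good vectors lie in a proper algebraic subset of $V$.
\end{lemma}

\begin{proof}
1) The elements $X\in\g$ with $X^*(o)=x$ are $X=\sigma(x)-A$, $A\in\h$, and for them $\nabla_xX^*=F(x)-Ax$.

2) For $a\in H$ we have $\Ad_a\sigma(a^{-1}x)-\sigma(x)\in\h$, and applying this element to $x$ gives $aF(a^{-1}x)-F(x)$. So the latter vector belongs to $\h\cdot x$. Now take $a=\exp(tA)$ and differentiate at $t=0$.

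3) Consider the matrix whose columns are $F(x)$ and the vectors $Ax$, where $A$ runs through a basis of $\h$. Its minors of order $r+1$ are polynomials in $x$. They vanish at every good vector, and a regular vector at which they vanish is good. Since non-null homogeneous vectors are good, $M$ is almost GO if and only if these minors vanish identically.
\end{proof}

\begin{lemma}\label{le.plane}
Let $x\in V$ and $y\in N_x$ satisfy $\la F(x),y\ra\ne0$. Then $P=\spann\{x,y\}$ is a plane, and all vectors of $P$ outside one line are bad. This line does not contain $x$.
\end{lemma}

\begin{proof}
The vectors $x,y$ are independent because $\la F(x),x\ra=0$. Let $z=ax+by\neq0$, and choose $w=cx+dy$ with $\delta=ad-bc\neq0$. Every skew-symmetric operator $S$ satisfies $\la Sz,w\ra=\delta\la Sx,y\ra$. Taking $S$ in the image of $\h$ gives $w\in N_z$. Taking $S=\Lambda(z)$ gives
$$
\la F(z),w\ra=\delta\,\la\Lambda(z)x,y\ra .
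$$
The function $z\mapsto\la\Lambda(z)x,y\ra$ is linear and is non-zero at $z=x$. By Lemma~\ref{le.F}, every $z\in P$ outside its kernel is bad.
\end{proof}

If $x$ is bad, the vectors $y$ allowed in Lemma~\ref{le.plane} form the complement of a hyperplane in $N_x$. In particular, they are dense in $N_x$.

\section{Homogeneous geodesics of different causal types}\label{se.causal}

In this section $g$ is indefinite and $G$ is transitive.

\subsection{From spacelike or timelike geodesics to null geodesics}

\begin{prop}\label{pr.null}
If all spacelike vectors are good, or all timelike vectors are good, then all null vectors are good.
\end{prop}

\begin{proof}
Let $\gamma$ be a null geodesic with $1\notin\mathcal T(\gamma)$. Fix a parameter $t_0$ and take $o=\gamma(t_0)$. The vector $x=\gamma'(t_0)$ is bad by Lemma~\ref{le.tangent}.

Suppose that $\la x,y\ra\neq0$ for some $y\in N_x$. By density we may also assume $\la F(x),y\ra\neq0$. Since $x$ is null, the plane $\spann\{x,y\}$ has signature $(1,1)$. By Lemma~\ref{le.plane} it contains bad spacelike vectors and bad timelike vectors, contrary to the hypothesis.

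Therefore $x\in N_x^\perp=\h\cdot x$. This means that there is $A\in\g$ with $A^*(\gamma(t_0))=0$ and $\nabla_xA^*=x$, so the function $t-t_0$ belongs to $\mathcal T(\gamma)$. This holds for every $t_0$. Subtracting two such functions gives $1\in\mathcal T(\gamma)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.dusek}]
The implications 3) $\Rightarrow$ 1) $\Rightarrow$ 2) are clear. Under 2) all non-null vectors are good. If $g$ is indefinite, then $G$ is transitive, and all null vectors are good by Proposition~\ref{pr.null}. Now 3) follows from Lemma~\ref{le.tangent}.
\end{proof}

\subsection{From null geodesics to almost all geodesics}

\begin{prop}\label{pr.generic}
If all null vectors are good, then $M$ is almost GO.
\end{prop}

\begin{proof}
Suppose that $M$ is not almost GO. By Lemma~\ref{le.F}, the bad vectors contain a dense open subset of $V$. Put $Q(x)=\la x,x\ra$. We regard $F$ as a vector field on $V$, and we denote by $\mathcal E(x)=x$ the Euler field. Then
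\begin{equation}\label{eq.euler}
[\mathcal E,F]=F,\qquad \mathcal EQ=2Q,\qquad FQ=0 .
\end{equation}

{\it Step 1.} For every bad vector $x$ and every $y\in N_x$,
\begin{equation}\label{eq.gram}
\la x,y\ra^2\le Q(x)Q(y).
\end{equation}
Indeed, if \eqref{eq.gram} fails, then it fails for some $y\in N_x$ with $\la F(x),y\ra\ne0$. The plane $\spann\{x,y\}$ then has signature $(1,1)$ and contains two null lines. By Lemma~\ref{le.plane}, one of them contains a bad vector, contrary to the hypothesis.

{\it Step 2.} We extend the distribution $x\mapsto\h\cdot x$ from the regular vectors to a neighbourhood of some null vector. Choose $A_1,\dots,A_r\in\h$ so that the polynomial map $A_1x\wedge\dots\wedge A_rx$ is not identically zero. Dividing it by the greatest common divisor of its coordinates, we get a polynomial map $\omega\colon V\to\bigwedge^rV$ with coprime coordinates. Its zero set has dimension at most $n-2$. The null vectors form a hypersurface, so there is a null vector $x_0$ in $\mathcal U=\{\omega\ne0\}$.

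By continuity $\omega(x)$ is decomposable, so it defines a smooth distribution $D$ of rank $r$ on $\mathcal U$. On a dense open subset, $D_x=\h\cdot x$, and $D$ is spanned by the linear vector fields $x\mapsto Ax$, $A\in\h$. These fields form a Lie algebra, annihilate $Q$, and commute with $\mathcal E$. Their brackets with $F$ take values in $\h\cdot x$ by Lemma~\ref{le.F}. By continuity the following statements hold on all of $\mathcal U$:
\begin{itemize}
\item $D$ is involutive and $dQ(D)=0$;
\item the brackets with $\mathcal E$ and with $F$ preserve the sections of $D$;
\item inequality \eqref{eq.gram} holds for all $y\in D_x^\perp$.
\end{itemize}
The last statement shows that every null vector $x\in\mathcal U$ is orthogonal to $D_x^\perp$. Thus
\begin{equation}\label{eq.scaling}
\mathcal E(x)\in D_x\quad\text{for all null } x\in\mathcal U .
\end{equation}

{\it Step 3.} Let $Y$ be the local leaf space of $D$ near $x_0$. The function $Q$ descends to a function $q$ on $Y$ with $dq\neq0$. The fields $\mathcal E$ and $F$ descend to smooth fields $\overline{\mathcal E}$ and $\overline F$, which satisfy the relations \eqref{eq.euler}. By \eqref{eq.scaling}, $\overline{\mathcal E}$ vanishes on the hypersurface $q=0$. Hence $\overline{\mathcal E}=2q\,Z$ for a smooth field $Z$ with $Zq=1$. Choose local coordinates $(q,f_1,\dots,f_l)$ near the image of $x_0$ in which $Z=\partial/\partial q$, and put $\varphi_i=\overline Ff_i$. Applying $[\overline{\mathcal E},\overline F]=\overline F$ to $f_i$, we obtain
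$$
2q\,\frac{\partial\varphi_i}{\partial q}=\varphi_i .
$$
On each side of $q=0$ this gives $\varphi_i=c(f_1,\dots,f_l)\,|q|^{1/2}$. Since $\varphi_i$ is smooth, it vanishes. Together with $\overline Fq=0$ this yields $\overline F=0$, that is, $F(x)\in D_x$ for all $x$ near $x_0$. So the good vectors contain a non-empty open set, a contradiction.
\end{proof}

\subsection{The Lorentzian case}

\begin{prop}\label{pr.lorentz}
Let $M$ have signature $(n-1,1)$.

{\rm 1)} If $M$ is almost GO, then all timelike vectors are good.

{\rm 2)} If all spacelike vectors are good, then $M$ is GO.
\end{prop}

\begin{proof}
1) Suppose that there are bad timelike vectors in $V$, and choose one of them, $x$, with $\dim\h\cdot x$ maximal. The space $\h\cdot x\subset x^\perp$ is positive definite, so $V=\h\cdot x\oplus N_x$. The stabilizer $\h_x=\{A\in\h\mid Ax=0\}$ preserves $N_x$.

We claim that $\h_x$ acts non-trivially on $N_x$. The map $H\times N_x\to V$, $(a,y)\mapsto ay$, is a submersion at the pair formed by the identity and $x$. So its image contains a regular vector $ay$. If $\h_x$ annihilated $N_x$, we would get $r=\dim\h\cdot y\le\dim\h\cdot x$. Then $x$ would be regular, hence good by Lemma~\ref{le.F}. This proves the claim.

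By density there are $y\in N_x$ and $B\in\h_x$ with $\la F(x),y\ra\neq0$ and $By\neq0$. For small $\varepsilon\neq0$ the vector $z=x+\varepsilon y$ is timelike, and it is bad by Lemma~\ref{le.plane}. Let $A_1x,\dots,A_mx$ be a basis of $\h\cdot x$. Since $0\neq By\in N_x$, the vectors $A_1z,\dots,A_mz$ and $By=\varepsilon^{-1}Bz$ are independent for small $\varepsilon$. Thus $\dim\h\cdot z>\dim\h\cdot x$, a contradiction.

2) Every plane in $V$ contains a non-empty open set of spacelike vectors. By Lemma~\ref{le.plane}, any bad vector would therefore produce a bad spacelike vector.
\end{proof}

By Propositions~\ref{pr.null}--\ref{pr.lorentz}, in Lorentzian signature the following three conditions are equivalent: $M$ is almost GO; all timelike vectors are good; all null vectors are good.

\section{Almost geodesic orbit spaces along an arbitrary geodesic}\label{se.curv}

\subsection{A lemma on linear recurrences}
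The next lemma transfers information from generic geodesics to all geodesics. It is a variant of Fatou's classical lemma on rational power series with integer coefficients.

\begin{lemma}\label{le.fatou}
Let $V$ and $W$ be finite-dimensional real vector spaces. Let $w_j\colon V\to W$, $j\ge0$, be homogeneous polynomial maps of degree $j+e$, with $e$ fixed. Suppose that for each $v$ in a non-empty open subset of $V$ there is $L_v\in\End(W)$ with $w_j(v)=L_v^jw_0(v)$ for all $j$. Then there is a relation
\begin{equation}\label{eq.rec}
w_{j+d}+a_1w_{j+d-1}+\dots+a_dw_j=0,\qquad j\ge0,
\end{equation}
with polynomials $a_1,\dots,a_d$ on $V$. For the least possible $d$ the $a_i$ are unique, and $a_i$ is homogeneous of degree $i$. The series $\sum_j w_j(v)/j!$ converges locally uniformly on $V\otimes\C$.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the field of fractions of the polynomial ring $\R[V]$. We view $w=(w_j)_{j\ge0}$ as a sequence in $W\otimes\mathbb K$, and we denote by $\tau$ the shift of sequences. Let $E$ be the $\mathbb K$-span of all $\tau^iw$. Write the sequences $\tau^iw$ as the rows of an infinite matrix with entries in $\R[V]$. By the Cayley--Hamilton theorem for $L_v$, its minors of order $\dim W+1$ vanish on an open set, hence identically. So $d=\dim_{\mathbb K}E$ is finite, and the minimal polynomial $\mu\in\mathbb K[\lambda]$ of $\tau$ on $E$ has degree $d$.

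Some $d$ columns of this matrix define an isomorphism $E\to\mathbb K^d$. It maps the $\R[V]$-module generated by all $\tau^iw$ injectively into $\R[V]^d$. As $\R[V]$ is Noetherian, this module is finitely generated. Hence some $\tau^mw$ is an $\R[V]$-linear combination of the $\tau^iw$ with $i<m$. Therefore $\mu$ divides a monic polynomial in $\R[V][\lambda]$, and $\mu\in\R[V][\lambda]$ by Gauss's lemma. This gives \eqref{eq.rec}, with the least possible $d$, and its uniqueness.

For $s\neq0$ the polynomials $s^{-i}a_i(sv)$ also satisfy \eqref{eq.rec}, so $a_i$ is homogeneous of degree $i$. On any bounded subset of $V\otimes\C$, induction in \eqref{eq.rec} gives $\|w_j\|\le C^{j+1}$ with a constant $C$. The convergence follows.
\end{proof}

\subsection{The curvature tensor}
Let $R$ be the curvature tensor. For $x\in M$ and $v\in T_xM$ consider the formal series
\begin{equation}\label{eq.series}
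\mathcal R_x(v)=\sum_{j\ge0}\frac1{j!}\,(\nabla^j_{v,\dots,v}R)_x .
\end{equation}
Thus $\mathcal R_x(tv)$ is the Taylor series of $R$ along $\gamma_v$ in a parallel frame. We say that $M$ has {\it entire curvature} if $(M,g)$ is real analytic and, for every $x$, the series \eqref{eq.series} converges locally uniformly on $T_xM\otimes\C$.

\begin{theorem}\label{th.jacobi}
Let $M=G/H$ be an almost GO space. There are $G$-invariant symmetric Killing tensors $a_1,\dots,a_d$ of degrees $1,\dots,d$ such that
$$
\nabla_{\gamma'}^{d}R+a_1(\gamma')\,\nabla_{\gamma'}^{d-1}R+\dots+a_d(\gamma')\,R=0
$$
along every geodesic $\gamma$. Moreover, $M$ has entire curvature.
\end{theorem}

\begin{proof}
Let $W$ be the space of tensors of type $(1,3)$ on $V$, and put $w_j(v)=(\nabla^j_{v,\dots,v}R)_o$. Let $v$ be good, $\gamma_v(t)=\exp(tX)\cdot o$, and $\Omega=(\nabla X^*)_o$. For $u\in V$ the field $d(\exp tX)_o\,u$ along $\gamma_v$ is invariant under the flow of $X^*$, so its covariant derivative is $d(\exp tX)_o\,\Omega u$. Hence the parallel transport along $\gamma_v$ is $d(\exp tX)_o\circ e^{-t\Omega}$. Since $R$ is $G$-invariant, its expression in a parallel frame is $e^{t\Omega}\cdot R_o$. Thus $w_j(v)=L_v^jR_o$, where $L_v$ is the action of $\Omega$ on $W$.

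Lemma~\ref{le.fatou} now gives \eqref{eq.rec} and the convergence of \eqref{eq.series} at $o$, hence at every point. An invariant metric on $G/H$ is real analytic, so $M$ has entire curvature.

The maps $w_j$ are $H$-equivariant. By uniqueness, the $a_i$ are $H$-invariant, and they extend to $G$-invariant symmetric tensors on $M$. For good $v$ the function $a_i(\gamma_v'(t))$ is constant. Its derivative at $t=0$ is a polynomial in $v$, which therefore vanishes identically. So the $a_i$ are Killing tensors.
\end{proof}

\subsection{The reductive case}

\begin{prop}\label{pr.reductive}
Every reductive almost GO space is geodesically complete.
\end{prop}

\begin{proof}
Let $\g=\h\oplus\m$ be a reductive decomposition, and identify $\m$ with $V$. Every curve starting at $o$ has the form $a(t)\cdot o$, where $a(0)$ is the identity and $x(t)=a(t)^{-1}a'(t)\in\m$. The curve is a geodesic if and only if $x(t)$ solves the Euler--Arnold equation
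\begin{equation}\label{eq.arnold}
\la x',y\ra=\la x,[x,y]_{\m}\ra\quad\text{for all } y\in\m .
\end{equation}
For the solution with $x(0)=v$, the derivative $w_j(v)=x^{(j)}(0)$ is a homogeneous polynomial map of degree $j+1$.

If $v$ is good, then $\gamma_v(t)=\exp\big(t(v+P)\big)\cdot o$ for some $P\in\h$. Taking $a(t)=\exp\big(t(v+P)\big)\exp(-tP)$, we find $x(t)=e^{t\ad P}v$. So Lemma~\ref{le.fatou} applies, and for {\it every} $v$ the Taylor series of $x(t)$ converges on $\R$. By analyticity its sum solves \eqref{eq.arnold} on $\R$. The equation $a'=a\,x(t)$ in the Lie group $G$ then has a solution on $\R$, so $\gamma_v$ is complete.
\end{proof}

\begin{corollary}\label{co.forms}
Let $G/H$ be a pseudo-Riemannian homogeneous space. Suppose that the complexification of the triple $(\g,\h,\la\cdot\,,\cdot\ra)$ is isomorphic to that of an effective Riemannian GO space. Then $G/H$ is almost GO and geodesically complete.
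\end{corollary}

\begin{proof}
The class of $F(x)$ modulo $\h\cdot x$ is determined by the triple, because $\la\nabla_{X^*}X^*,Y^*\ra=-\la X^*,[X,Y]^*\ra$. Hence the number $r$ and the identical vanishing of the minors in the proof of Lemma~\ref{le.F} depend only on the complexification. So $G/H$ is almost GO.

An effective Riemannian homogeneous space is reductive. The existence of an $\ad(\h)$-equivariant projection $\g\to\h$ is a linear problem, so it also depends only on the complexification. Thus Proposition~\ref{pr.reductive} applies to the covering $G/H^0$ of $G/H$.
\end{proof}

\section{Geodesic completeness}\label{se.compl}

We use the following theorem of Cartan type \cite[Chapter VI, Theorem 7.2]{KN}. Let $I$ be a linear isometry between tangent spaces of two real analytic pseudo-Riemannian manifolds. If $I$ carries $\nabla^jR$ to $\nabla^jR$ for all $j\ge0$, then $I$ is the differential of a local isometry.

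The next lemma is the classical continuation principle for local isometries (compare \cite[Chapter VI, Section 6]{KN}), with a weaker completeness assumption.

\begin{lemma}\label{le.cont}
Let $U$ and $M$ be connected real analytic manifolds with indefinite analytic metrics. Suppose that all geodesics of $M$ of one causal type are complete. Then every germ of an isometry from $U$ to $M$ can be continued along every path in $U$ that starts at its base point.
\end{lemma}

\begin{proof}
Call vectors and geodesics of the given causal type {\it admissible}. Let $\mathcal G$ be the space of germs of isometries from $U$ to $M$, with the sheaf topology. The projection $\pi\colon\mathcal G\to U$ is a local homeomorphism. The space $\mathcal G$ is Hausdorff, since an isometry defined on a connected set is determined by one germ. We give $\mathcal G$ the metric pulled back from $U$. It suffices to prove that $\pi$ is a covering.

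First we lift admissible geodesics. Let $c\colon[0,1]\to U$ be one, and let $f$ be a germ at $c(0)$. The geodesic $\tilde c$ of $M$ with initial vector $df(c'(0))$ exists on $[0,1]$. Let $I_t\colon T_{c(t)}U\to T_{\tilde c(t)}M$ be obtained from $df$ by parallel transport along $c$ and $\tilde c$. In corresponding parallel frames, the components of $\nabla^jR$ along $c$ and $\tilde c$ are analytic in $t$ and agree near $t=0$. So they agree on $[0,1]$, and $I_t$ is the differential of a germ $f_t\in\mathcal G$. A representative of $f_{t_0}$ has differential $I_t$ at $c(t)$ for $t$ near $t_0$. Hence $t\mapsto f_t$ is a continuous lift of $c$.

Now fix $y\in U$ and a basis $e_1,\dots,e_n$ of $T_yU$ consisting of admissible vectors. For small $s\in\R^n$ let $c_s$ be the broken geodesic from $y$ that follows $e_1$ for time $s_1$, then the parallel translate of $e_2$ for time $s_2$, and so on. Let $\beta(s)$ be its endpoint. Since $d\beta_0$ is invertible, $\beta$ maps a small open cube diffeomorphically onto a neighbourhood $O$ of $y$.

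For $f\in\pi^{-1}(y)$ let $\beta_f(s)$ be the endpoint of the lift of $c_s$ starting at $f$. This map is given by the same construction in $\mathcal G$, so it is smooth on the whole cube. Thus $\beta_f\circ\beta^{-1}$ is a continuous section of $\pi$ over $O$. By uniqueness of lifts, these sections have disjoint images. Lifting the curves $c_s$ backwards shows that the images fill $\pi^{-1}(O)$. So $\pi$ is a covering.
\end{proof}

\begin{prop}\label{pr.entire}
Let $M$ have an indefinite metric and entire curvature. If all geodesics of one causal type are complete, then $M$ is geodesically complete.
\end{prop}

\begin{proof}
Let $\gamma\colon[0,b)\to M$ be a geodesic with $b<\infty$. We must extend it to $[0,b]$. The idea is to construct an auxiliary analytic manifold in which $\gamma$ does reach $t=b$, and to map it back to $M$.

Let $K(t)$ be the Jacobi operator $R(\cdot,\gamma')\gamma'$ in a parallel frame along $\gamma$. It is analytic on $[0,b)$, and its Taylor series at $0$ converges everywhere. So $K$ extends analytically to $\R$; in particular, it is bounded on $[0,b]$. Consequently, if $t_0<b$ is close to $b$, the matrix solution of
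$$
Y''+KY=0,\qquad Y(t_0)=0,\quad Y'(t_0)=\Id
$$
is invertible on $(t_0,b]$. After a shift of the parameter we may assume that $t_0=0$. Put $x=\gamma(0)$ and $v=\gamma'(0)$.

For $u\in T_xM$ define $K_u(t)\in\End(T_xM)$ by $K_u(t)\xi=\mathcal R_x(tu)(\xi,u)u$. Let $Y_u$ solve $Y''+K_uY=0$ with $Y(0)=0$ and $Y'(0)=\Id$, and set $\theta(u)=Y_u(1)$. As the curvature is entire, $\theta$ is defined and real analytic on all of $T_xM$. We have $\theta(0)=\Id$ and $\theta(tu)=Y_u(t)/t$. Also $K_v=K$, since both are analytic on $\R$ and agree for small $t\ge0$. Therefore the segment $c(t)=tv$, $t\in[0,b]$, lies in the connected component $U$ of $\{\det\theta\neq0\}$ that contains $0$.

On $U$ consider the analytic pseudo-Riemannian metric
$$
\hat g_u(\xi,\eta)=\la\theta(u)\xi,\theta(u)\eta\ra .
$$
For small $u$, the Jacobi equation shows that $\theta(u)$ is the differential of $\exp_x$ at $u$, followed by parallel transport back to $x$. Hence $\exp_x$ is an isometry from a neighbourhood of $0$ in $(U,\hat g)$ onto an open subset of $M$. In particular, $c$ satisfies the geodesic equation of $\hat g$ for small $t$, and by analyticity on all of $[0,b]$.

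By Lemma~\ref{le.cont}, the germ of $\exp_x$ at $0$ continues along $c$ to germs $f_t$, $t\in[0,b]$. The curve $t\mapsto f_t(c(t))$ is a geodesic of $M$ on $[0,b]$ with initial vector $v$. It extends $\gamma$.
\end{proof}

\begin{remark}
Proposition~\ref{pr.entire} involves no group. It applies, for example, to every analytic manifold with $\nabla^mR=0$ for some $m$. For $m=1$ and Lorentzian signature this is the theorem of \cite{La}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th.main}]
The group $G$ is transitive, as noted after Lemma~\ref{le.tangent}. Assertion 1) is Proposition~\ref{pr.null}, and 2) follows from 1) by Proposition~\ref{pr.generic}. By 1) and Lemma~\ref{le.tangent}, all null geodesics are complete. By 2) and Theorem~\ref{th.jacobi}, the curvature is entire. Now Proposition~\ref{pr.entire} gives 3).
\end{proof}

\begin{proof}[Proof of assertions {\rm 1)--3)} of Theorem~\ref{th.almost}]
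Assertion 1) follows from Proposition~\ref{pr.lorentz} and Theorem~\ref{th.main}. Assertion 2) follows from Proposition~\ref{pr.reductive} and Lemma~\ref{le.tangent}. Isometries between analytic metrics are analytic, so a manifold locally isometric to $M$ is analytic, and it has entire curvature by Theorem~\ref{th.jacobi}. Hence 3) follows from Proposition~\ref{pr.entire}.
\end{proof}

\section{Examples}\label{se.ex}

For vectors $a,b$ of $\R^{p,q}$, let $a\wedge b$ denote the skew-symmetric operator $\zeta\mapsto\la\zeta,a\ra b-\la\zeta,b\ra a$.

\subsection{Incomplete almost geodesic orbit spaces}
Here we prove the last assertion of Theorem~\ref{th.almost}. Let $p,q\ge2$, let $\Pi\subset\R^{p,q}$ be a totally isotropic plane, and put
$$
M=\R^{p,q}\setminus\Pi^\perp .
$$
Flat homogeneous domains of this kind go back to D.~Duncan and E.~Ihrig \cite{DI}. The manifold $M$ is connected, since $\Pi^\perp$ has codimension $2$. Let $G$ be the identity component of the group of isometries of $\R^{p,q}$ that preserve $\Pi^\perp$. Its Killing fields are $\zeta\mapsto A\zeta+b$, where $A\in\mathfrak{so}(p,q)$, $A\Pi\subset\Pi$ and $b\in\Pi^\perp$. Below, $\equiv$ denotes congruence modulo $\Pi^\perp$. For a vector $v$ at $z\in M$, condition \eqref{eq.hom} asks for such an $A$ with
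$$
Az\equiv v,\qquad Av=kv .
$$
For $e\in\Pi$ and any $w$, the operator $A=e\wedge w$ preserves $\Pi$, and $Az\equiv\la z,e\ra w$. We distinguish three cases.

{\it (a) The vectors $z$ and $v$ are independent modulo $\Pi^\perp$.} Choose $e_1,e_2\in\Pi$ with $\la z,e_1\ra=\la v,e_2\ra=1$ and $\la z,e_2\ra=\la v,e_1\ra=0$. For $w=v-\la v,v\ra e_2$ and $A=e_1\wedge w$ we get $Az\equiv v$ and $Av=0$. So $v$ is good.

{\it (b) $v\equiv0$.} Then $v$ is good, with $A=0$.

{\it (c) $v\equiv kz$ with $k\neq0$, and $v$ is null.} Choose $e\in\Pi$ with $\la z,e\ra=1$. For $A=e\wedge v$ we get $Az\equiv v$ and $Av=kv$. So $v$ is homogeneous. But the geodesic $z+tv$ leaves $M$ at $t=-1/k$. Hence $v$ is not absolutely homogeneous for any group of isometries of $M$.

These cases cover all null vectors. So all null vectors are homogeneous and $G$ is transitive. By (a), $M$ is almost GO. Case (c) occurs, for instance when $v=z$ is a null vector outside $\Pi^\perp$. This completes the proof of Theorem~\ref{th.almost}. The example also shows that the word ``absolutely'' cannot be dropped from the hypothesis on null vectors in Theorem~\ref{th.main}.

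\subsection{One causal type does not imply the geodesic orbit property}\label{ss.notGO}
Consider the pseudo $H$-type group $N_{0,2}$, whose Lie algebra is $\mathfrak z\oplus\mathfrak v=\R^{0,2}\oplus\R^{2,2}$, with its full connected isometry group. By \cite[Section 4.3]{FMN}, it is not GO, but $Z+X$ is absolutely homogeneous whenever $X\in\mathfrak v$ is non-null. Every spacelike vector is of this form. So all spacelike vectors are good, and all null vectors are good by Proposition~\ref{pr.null}. Changing the sign of the metric gives an example for the timelike hypothesis.

In Lorentzian signature, the spacelike hypothesis implies the GO property (Proposition~\ref{pr.lorentz}), but for a given group $G$ the timelike one does not. In $\R^{4,1}$ take orthonormal spacelike vectors $f_1,f_2,f_3$ and a null vector $e$ orthogonal to them. Put $J=f_1\wedge f_2$. Let $\g$ be spanned by the translations along $f_3^\perp$, the operators $e\wedge f_1$ and $e\wedge f_2$, and the screw motion $\zeta\mapsto J\zeta+f_3$. The elements of $\g$ with value $v$ at the origin have linear parts
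$$
A=cJ+e\wedge w,\qquad c=\la v,f_3\ra,\quad w\in\spann\{f_1,f_2\}.
$$
If $v$ is timelike, then $\la v,e\ra\neq0$, and $w=-c\,Jv/\la v,e\ra$ gives $Av=0$. For $v=f_1+f_3$ we have $\la Av,f_2\ra=1$ for every $w$, so $v$ is not homogeneous.

\subsection{The pseudo $H$-type group $N_{3,4}$}
The GO property of $N_{3,4}$ is proved by explicit computations in \cite{FMN,FMN2}, and \cite{FMN} asks for a conceptual argument. Theorem~\ref{th.dusek} provides one.

Here $\mathfrak z=\R^{3,4}$, $\mathfrak v=\R^{4,4}$, and $\h=\mathfrak{spin}(3,4)$ acts by the vector and spin representations. Given $Z\in\mathfrak z$ and $X\in\mathfrak v$, one needs $D\in\h$ with $DZ=0$ and $DX=J_ZX$, where $J_Z$ is Clifford multiplication \cite[Section 2]{FMN}. This is a linear system, so we may solve it over $\C$. By Theorem~\ref{th.dusek} we may assume that $Z+X$ is non-null. Then $X$ or $Z$ is non-null.

If $X$ is non-null, then $\h\cdot X=X^\perp$, so there is $D_0$ with $D_0X=J_ZX$. The stabilizer of $X$ is $\g_2$, and $\g_2\cdot Z=Z^\perp$ for every $Z\neq0$. As $D_0Z\perp Z$, we can add an element of $\g_2$ to $D_0$ so as to annihilate $Z$.

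If $Z$ is non-null, its stabilizer is $\mathfrak{sl}(4,\C)$, and $\mathfrak v\otimes\C=\C^4\oplus(\C^4)^*$. The operator $J_Z$ acts on the two summands by scalars $c$ and $-c$. Write $X=(x,\xi)$. Choose $u\in\ker\xi$ and $\eta\in(\C^4)^*$ with $\eta(x)=0$ and $\eta(u)=1$; this is possible because $\ker\xi\not\subset\C x$. Then $D=c\,(\Id-4\,u\otimes\eta)$ is traceless, $Dx=cx$, and $-\xi\circ D=-c\,\xi$, as required.

\end{document}
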